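# A short proof of the Jayanthan–Verma criteria for the depth of fiber cones

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jayanthan and Verma characterized, by the value of a Hilbert coefficient $g_1$, when the fiber cone of a Hilbert filtration is Cohen–Macaulay and when it has almost maximal depth. We deduce both criteria from one exact sequence, which presents the fiber cone as a quotient of a Cohen–Macaulay module. The proof uses only textbook facts about regular sequences. It needs no superficial elements, no induction on the dimension, and no appeal to the Huckaba–Marley theorem.

## 1. The theorem

Let $(R,\mathfrak m)$ be a Cohen–Macaulay local ring of dimension $d\ge1$, and write $\lambda$ for length. Let $R=I_0\supseteq I_1\supseteq\cdots$ be a *Hilbert filtration*. This means that $I_mI_n\subseteq I_{m+n}$, that $I_1$ is $\mathfrak m$-primary, and that $\bigoplus I_n$ is a finite module over $\bigoplus I_1^n$.

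Let $J=(x_1,\dots,x_d)$ be a reduction of $I_1$. If $R/\mathfrak m$ is infinite, every minimal reduction has this form. Let $K$ be a proper ideal containing $I_1$, and put
$$G=\bigoplus_{n\ge0}I_n/I_{n+1},\qquad F=\bigoplus_{n\ge0}I_n/KI_n .$$
The classical fiber cone of an ideal $I$ is the case $I_n=I^n$, $K=\mathfrak m$. Define the coefficients $g_i$ by
$$\lambda(R/KI_n)=g_0\binom{n+d-1}{d}-g_1\binom{n+d-2}{d-1}+\dots+(-1)^dg_d\qquad(n\gg0),$$
and consider the finite sums
$$a=\sum_{n\ge1}\lambda\!\left(\frac{KI_n+JI_{n-1}}{JI_{n-1}}\right),\qquad b=\sum_{n\ge1}\lambda\!\left(\frac{KI_n}{JKI_{n-1}}\right).$$

**Theorem.** *Assume that $\operatorname{grade}G_+\ge d-1$. Then $a\le g_1+\lambda(R/K)\le b$, and:*

**(i)** *$F$ is Cohen–Macaulay if and only if $g_1=a-\lambda(R/K)$;*

**(ii)** *$\operatorname{depth}F\ge d-1$ if and only if $g_1=b-\lambda(R/K)$.*

Parts (i) and (ii) are the main results of Jayanthan and Verma [JV, Theorems 4.3 and 5.3]. They have two further standing assumptions, which we do not need: that $R/\mathfrak m$ is infinite, and that $I_{n+1}\subseteq KI_n$ for all $n$.

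### Previous proofs

The model for the theorem is a result of Huckaba and Marley [HM, Theorem 4.7]. It says that the first Hilbert coefficient $e_1$ of the filtration is at most $\sum_{n\ge1}\lambda(I_n/JI_{n-1})$, with equality exactly when $\operatorname{depth}G\ge d-1$. Jayanthan, Singh and Verma [JSV] gave a short proof of this using the module $\bigoplus I_n/J^n$.

In [JV], part (i) is deduced from the Huckaba–Marley theorem. Part (ii) is proved by induction on $d$, using:

- elements superficial for both $F$ and $G$, and the invariance of $g_1$ modulo them (2.2, 2.3, 3.5);
- a version of Sally's descent for fiber cones (2.7);
- a separate calculation in dimension one (4.1);
- a regular sequence criterion of Cortadellas and Zarzuela, with a refinement (5.1, 5.2).

Later treatments work with a third graded object, the associated graded module $G'$ of the filtration $R\supseteq K\supseteq KI_1\supseteq\cdots$. Rossi and Valla [RV, Chapter 5], following Cortadellas and Zarzuela [CZ], link $F$, $G$ and $G'$ by exact sequences and apply their theory of filtered modules. D'Cruz [D] links them, for adic filtrations, through modified Koszul complexes on superficial sequences.

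The shortest route to the theorem that I know from these sources has three parts. One proves the Huckaba–Marley theorem for filtered modules, applies it to both filtrations, and then compares the depths of $G'$ and $F$.

### What is new

The contribution of this note is to base the whole proof on the exact sequence
$$0\longrightarrow B\longrightarrow C\longrightarrow F\longrightarrow0,\qquad B=\bigoplus_{n\ge0}\frac{KI_n}{KJ^n},\quad C=\bigoplus_{n\ge0}\frac{I_n}{KJ^n}.\tag{1}$$
A one-paragraph argument shows that $C$ is Cohen–Macaulay. Then (i) is the usual multiplicity test for Cohen–Macaulayness applied to $F$, and (ii) is the same test applied to $B$. Thus $G'$, the Huckaba–Marley theorem for it, and its comparison with $F$ all disappear. To my knowledge this proof is new.

The ingredients have precedents. The module $B$ is a Sally module in the sense of Vasconcelos [V], formed for the second filtration above. Reading a first Hilbert coefficient as the multiplicity of such a module is the idea of [V], [VP] and [JSV]. The module $\bigoplus R/I_n$ used in Step 1 was studied in the adic case by Puthenpurakal [P], and its Koszul complex is the complex used in [HM].

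## 2. Notation and three standard facts

Let $S=R[X_1,\dots,X_d]$ with $\deg X_i=1$. Write $X$ for the sequence $X_1,\dots,X_d$ and for the ideal it generates. Every direct sum over $n$ below runs over $n\ge0$. It is made a graded $S$-module by letting $X_i$ act as multiplication by $x_i$, from degree $n$ to degree $n+1$. We write $H_i(M)$ for the Koszul homology $H_i(X;M)$.

Call a graded $S$-module $M$ *admissible* if it is finitely generated and killed by a power of $\mathfrak m$. For large $n$, the length $\lambda(M_n)$ is then a polynomial of degree at most $d-1$. Let $e(M)$ be $(d-1)!$ times its coefficient of $n^{d-1}$. This number may be zero, and it is additive on short exact sequences. Put
$$\delta(M)=\lambda(M/XM)-e(M).$$

Since $J$ is a reduction of $I_1$, the $S$-module $\bigoplus I_n$ is finitely generated. Its subquotients $B$, $C$, $F$, $G$ have components of finite length, so they are admissible.

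In each of the rings $F$ and $G$, the radical of the ideal generated by $X$ is the maximal homogeneous ideal. So the depth of each ring is the grade of $X$ on it, and $\operatorname{depth}G=\operatorname{grade}G_+$. Also $\dim F=\dim G=d$. For $F$, note that the $R/I_1$-module $G_n$ needs at most $\lambda(F_n)$ generators, so $0<e(G)\le\lambda(R/I_1)\,e(F)$.

**(A) Koszul homology detects depth** [M, Theorem 16.8]. *For admissible $M$ and $s\ge 0$, we have $\operatorname{depth}M\ge d-s$ if and only if $H_i(M)=0$ for all $i>s$.* (The zero module has infinite depth.)

**(B) Rees's theorem** [M, Theorem 16.2]. *Since $x_1,\dots,x_d$ is a regular sequence, $\bigoplus J^n/J^{n+1}\cong(R/J)[X]$.* As $J\subseteq K$, tensoring with $R/K$ gives $\bigoplus J^n/KJ^n\cong(R/K)[X]$.

**(C) The multiplicity test.** *For admissible $M$ we have $\delta(M)\ge0$, with equality if and only if $H_i(M)=0$ for all $i\ge1$.*

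Fact (C) is classical, but we recall a proof that also covers the case $e(M)=0$. We may assume $M\ne0$. Put $V=M/XM$, and let $N$ be the kernel of the natural surjection
$$V[T_1,\dots,T_d]\longrightarrow\bigoplus_{j\ge0}X^jM/X^{j+1}M .$$
The condition $N=0$ says that $X$ is quasi-regular on $M$. In this graded setting, quasi-regularity, regularity and the vanishing of $H_i(M)$ for all $i\ge1$ are equivalent [M, Theorems 16.2, 16.3, 16.5].

Grade both sides using the grading of $M$ and $\deg T_i=1$. The source has $e=\lambda(V)$, and the target has the Hilbert function of $M$. Hence $\delta(M)=e(N)\ge0$. If $N\ne0$, it contains a homogeneous $f\ne0$ with $\mathfrak mf=0$. This $f$ lies in the free $(R/\mathfrak m)[T]$-module $(0:_V\mathfrak m)[T]$. It therefore generates a shifted copy of $(R/\mathfrak m)[T]$, and $e(N)\ge1$. This proves (C).

## 3. Proof of the theorem

**Step 1. $H_i(C)=0$ for all $i\ge1$.**

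Consider the exact sequence
$$0\longrightarrow C\longrightarrow L'\longrightarrow L\longrightarrow0,\qquad L'=\bigoplus R/KJ^n,\quad L=\bigoplus R/I_n .$$
Set $I_n=J^n=R$ for $n<0$.

- $L$ is the increasing union of the submodules $\bigoplus_n I_{n-j}/I_n$ for $j\ge0$. The first is zero, and the successive quotients are shifts of $G$.
- $L'$ is the increasing union of the submodules $\bigoplus_n J^{n-j}/KJ^n$ for $j\ge0$. By (B), the first is $(R/K)[X]$, and the successive quotients are shifts of $(R/J)[X]$.

Vanishing of $H_i$ passes to extensions and to increasing unions. By the hypothesis and (A), $H_i(G)=0$ for $i\ge2$, so $H_i(L)=0$ for $i\ge2$. The variables of a polynomial ring form a regular sequence, so $H_i(L')=0$ for $i\ge1$. The claim now follows from the exactness of $H_{i+1}(L)\to H_i(C)\to H_i(L')$.

**Step 2. Counting lengths.**

By (B),
$$\lambda(R/KI_n)=\lambda(R/KJ^n)-\lambda(B_n)=\lambda(R/J)\binom{n+d-1}{d}+\lambda(R/K)\binom{n+d-1}{d-1}-\lambda(B_n).$$
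Comparing this with the definition of $g_1$ gives
$$e(B)=g_1+\lambda(R/K).\tag{2}$$

In degree $0$, the modules $B/XB$, $C/XC$ and $F/XF$ are $0$, $R/K$ and $R/K$. In degree $n\ge1$ they are
$$\frac{KI_n}{JKI_{n-1}},\qquad\frac{I_n}{JI_{n-1}},\qquad\frac{I_n}{KI_n+JI_{n-1}} .$$
Hence $\lambda(B/XB)=b$ and $\lambda(F/XF)=\lambda(C/XC)-a$. Also $e(F)=e(C)-e(B)$ by (1). With (2), this gives
$$\delta(F)=\delta(C)+g_1+\lambda(R/K)-a,\qquad\delta(B)=b-g_1-\lambda(R/K).\tag{3}$$

**Step 3. Conclusion.**

By Step 1 and (C), $\delta(C)=0$. So by (3), the two inequalities of the theorem are the inequalities $\delta(F)\ge0$ and $\delta(B)\ge0$ of (C).

The equality in (i) says that $\delta(F)=0$. By (C) and (A), this holds if and only if $\operatorname{depth}F=d$, that is, if and only if $F$ is Cohen–Macaulay.

The equality in (ii) says that $\delta(B)=0$. By (C), this holds if and only if $H_i(B)=0$ for all $i\ge1$. By Step 1, the long exact sequence of (1) gives
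$$H_i(B)\cong H_{i+1}(F)\qquad(i\ge1).$$
So the equality holds if and only if $H_i(F)=0$ for all $i\ge2$. By (A), this means $\operatorname{depth}F\ge d-1$. ∎

## 4. Two remarks

**The role of the hypothesis on $G$.** Step 2 does not use it. So the bound $g_1\le b-\lambda(R/K)$ of [JV, Remark 5.4] holds in general. Likewise, the equality in (i) always means $\delta(F)=\delta(C)$. Without the hypothesis, these two numbers can be equal and positive, as happens in [JV, Example 4.4].

**A case outside the assumptions of [JV].** Let $k$ be a field and $R=k[[x,y]]/(y^2)$. Take $J=(x)$, $K=I_1=\mathfrak m$, and $I_n=(x^n,x^{n-2}y)$ for $n\ge2$. This is a Hilbert filtration with $y\in I_2\setminus KI_1$. For $n\ge2$ we have $\lambda(R/KI_n)=2n$, so $g_1+\lambda(R/K)=1$, while $a=0$ and $b=1$. The theorem says that $F$ is not Cohen–Macaulay. Indeed, the nonzero class of $y$ in $F_1$ is killed by $X_1$.
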